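\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{TheoremIntro}{Theorem}
\renewcommand\theTheoremIntro{\Alph{TheoremIntro}}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\add{add}
\DeclareMathOperator\im{im}
\newcommand\sHom{\underline{\Hom}}
\newcommand\rk[1]{\lvert#1\rvert}
\newcommand\F{\mathcal{F}}
\newcommand\Q{\mathcal{Q}}
\newcommand\newterm[1]{\textbf{\itshape #1}}

\title{Extensions of indecomposable modules and finiteness of the
representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that an Artin algebra over which every extension of
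indecomposable modules has at most two direct factors has finite
representation type. Over an algebraically closed field this property
therefore characterizes the representation-finite string algebras
among all finite dimensional algebras. We also prove that, over a
perfect field, any bound on the number of direct factors of such
extensions forces finite representation type.
\end{abstract}

Throughout this paper algebras are Artin algebras and modules are
finitely generated. We write $\rk{M}$ for the number of indecomposable
direct factors of a module~$M$, counted with multiplicity. For an
algebra~$A$ we let $e(A)$ be the supremum of the numbers $\rk{E}$ over
all short exact sequences $0\to N\to E\to M\to0$ of $A$-modules in
which $M$ and~$N$ are indecomposable.

\medskip

Su\'arez-\'Alvarez proved in \cite[Theorem~1]{SA} that an algebra~$A$
\emph{of finite representation type} over an algebraically closed
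field is a string algebra exactly when $e(A)\leq2$. He asked what
becomes of this without the hypothesis on the representation type,
showed that $e(A)=\infty$ for non-domestic string algebras, and left
the domestic ones open. The first result of this paper is that the
hypothesis is a consequence of the inequality $e(A)\leq2$, and that
this is so for every Artin algebra.

\begin{TheoremIntro}\label{thm:two}
The following conditions on an Artin algebra~$A$ are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Every extension of indecomposable $A$-modules has at most two
direct factors, that is, $e(A)\leq2$.
\item We have $\rk{E}\leq\rk{M}+\rk{N}$ for every short exact sequence
of $A$-modules $0\to N\to E\to M\to0$.
\item The algebra has finite representation type, and its almost split
sequences have middle terms with at most two direct factors.
\end{enumerate}
When $A$ is a finite dimensional algebra over an algebraically closed
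field, they are also equivalent to each of the following two.
\begin{enumerate}[resume*]
\item $A$ is a string algebra of finite representation type.
\item We have $\rk{M}\leq\rk{N}$ whenever a module $M$ degenerates
to a module~$N$.
\end{enumerate}
\end{TheoremIntro}

The proof that (a) implies finite type uses no presentation of~$A$ and
no classification of modules. Condition~(a) makes the difference
$\rk{M}+\rk{N}-\rk{E}$ behave like the rank of a matrix, and an
argument about matrices of rank one then bounds the lengths of the
indecomposable modules.

\medskip

The number~$2$ is needed to single out string algebras, but over a
perfect field any other bound detects the representation type equally
well.

\begin{TheoremIntro}\label{thm:perfect}
A finite dimensional algebra $A$ over a perfect field has finite
representation type if and only if $e(A)$ is finite.
\end{TheoremIntro}

\noindent In particular, $e(A)=\infty$ for all string algebras of
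infinite type, domestic or not, and this answers the question left
open in~\cite{SA}. The word `finite' cannot be replaced by a universal
constant; see Remark~\ref{rem:unbounded}.

Theorem~\ref{thm:perfect} relies on the second Brauer--Thrall
conjecture over algebraically closed fields, which is a theorem of
Bautista~\cite{Bautista} and Bongartz~\cite{Bo85}. The rest of its
proof works for all Artin algebras and gives the following. Recall
that the endolength of a module is its length over its endomorphism
ring.

\begin{TheoremIntro}\label{thm:families}
If an Artin algebra $A$ has infinitely many non-isomorphic
indecomposable modules of the same length, then $e(A)=\infty$. The
same conclusion holds if $A$ is a finite ring with infinitely many
non-isomorphic indecomposable modules of the same endolength.
\end{TheoremIntro}

I expect Theorem~\ref{thm:perfect} to hold for every Artin algebra,
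but I have not been able to prove this. By Theorem~\ref{thm:two} a
counterexample must have $3\leq e(A)<\infty$. By
Theorem~\ref{thm:families} it would also be a counterexample to the
second Brauer--Thrall conjecture for Artin algebras, for which
see~\cite{CB}; as far as I know that conjecture is open.

Apart from~\cite{SA}, the closest earlier work is that of Bongartz on
representation embeddings over algebraically closed
fields~\cite{Bo16}. These functors are exact and preserve
indecomposability, so they transport extensions with many direct
factors. His results on the minimal embedding classes, which are those
of the Kronecker algebra and of $k[X,Y]/(X,Y)^2$, thus offer another
route to the algebraically closed case of Theorem~\ref{thm:perfect},
and I regard that case as implicit in his work. They do not apply to
Theorems~\ref{thm:two} and~\ref{thm:families} in the generality stated
here, and we will not use them. Passing to the algebraic closure of a
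perfect field is a familiar strategy, used recently in~\cite{CT} to
count Auslander--Reiten components. In our situation it needs a
quantitative argument, because restriction of scalars can decompose
the ends of an extension.

\bigskip

\noindent\textit{Conventions.} An Artin algebra $A$ is an algebra over
a commutative artinian ring~$C$ which is finitely generated as a
$C$-module. Modules are right modules. We write $\ell(M)$ for the
length of $M$ over~$C$; a set of modules has bounded length over~$A$
if and only if it does over~$C$. We put $[X,Y]=\ell(\Hom_A(X,Y))$, so
that $[X,Y]\leq\ell(X)\ell(Y)$, and denote by $\add X$ the class of
direct summands of finite direct sums of copies of~$X$. Our general
reference is~\cite{ARS}, and for string algebras and degenerations we
follow~\cite{SA}. Two classical results will be needed, both of which
can be found in \cite[\S VI.1]{ARS}.
\begin{itemize}[nosep]
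\item The \emph{Roiter--Auslander theorem}: an Artin algebra whose
indecomposable modules have bounded length has finite representation
type.
\item The \emph{Harada--Sai lemma}: a composition of $2^d-1$
non-isomorphisms between indecomposable modules of length at most~$d$
is zero.
\end{itemize}

\section{Direct factors and short exact sequences}
\label{sect:subadditive}

Our first task is to pass from extensions of indecomposable modules to
arbitrary ones. The following lemma is standard, and the way we use it
is modelled on Bongartz's study of minimal degenerations
in~\cite{Bo96}.

\begin{Lemma}\label{lem:end}
If an exact sequence $0\to N\to E\to M\to0$ does not split, then
$[E,E]<[N\oplus M,N\oplus M]$.
\end{Lemma}

\begin{proof}
Put $Z=N\oplus M$. Left exactness of $\Hom$ gives $[E,E]\leq[Z,E]$ and
$[N,E]\leq[N,Z]$. Since the identity of~$M$ does not lift to~$E$, it
also gives $[M,E]<[M,Z]$. Hence $[E,E]\leq[Z,E]<[Z,Z]$.
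\end{proof}

\begin{Proposition}\label{prop:subadditive}
If $e(A)\leq2$, then $\rk{E}\leq\rk{M}+\rk{N}$ for every exact
sequence of $A$-modules $0\to N\to E\to M\to0$.
\end{Proposition}

\begin{proof}
Suppose that there are counterexamples. Among those with $\ell(E)$
minimal, choose one with $[N\oplus M,N\oplus M]$ minimal. The modules
$M$ and~$N$ are non-zero and at least one of them is decomposable. The
duality between $A$-modules and $A^{\mathrm{op}}$-modules preserves
all the numbers involved, so we may assume that $N=N_1\oplus N_2$ with
both summands non-zero. We view $N$ as a submodule of~$E$. Minimality
of $\ell(E)$ applies to the exact sequences
  \[
  0\to N_2\to E/N_1\to M\to0,
  \qquad
  0\to N_1\to E/N_2\to M\to0,
  \]
and tells us that $\rk{E/N_1}\leq\rk{N_2}+\rk{M}$ and
$\rk{E/N_2}\leq\rk{N_1}+\rk{M}$.

If the first sequence splits, then $E$ retracts onto~$N_2$, so that
$E\cong N_2\oplus E/N_2$ and $\rk{E}\leq\rk{N}+\rk{M}$. If it does not
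split, then neither does the sequence
$0\to N\to N_1\oplus E/N_1\to M\to0$, and Lemma~\ref{lem:end} gives
  \[
  [N_1\oplus E/N_1,N_1\oplus E/N_1]<[N\oplus M,N\oplus M].
  \]
The sequence $0\to N_1\to E\to E/N_1\to0$ is therefore not a
counterexample, and
$\rk{E}\leq\rk{N_1}+\rk{E/N_1}\leq\rk{N}+\rk{M}$. In both cases we have
contradicted our choice.
\end{proof}

We now restate this inequality in terms of functors. The finitely
presented contravariant additive functors from $A$-modules to
$C$-modules form an abelian category, in which kernels and cokernels
are computed pointwise~\cite{Auslander}. Each such functor~$F$ has a
projective resolution
  \[
  0\to\Hom_A(-,N)\to\Hom_A(-,E)\to\Hom_A(-,M)\to F\to0,
  \]
and we put
  \[
  \rho(F)=\rk{N}-\rk{E}+\rk{M}.
  \]
Schanuel's lemma and the Krull--Schmidt theorem show that this does
not depend on the resolution, and the horseshoe lemma shows that
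$\rho$ is additive on short exact sequences.

Let $\F$ be the Serre subcategory of the functors with $F(A)=0$, which
are those for which the map $E\to M$ is surjective. Given
$\xi\in\Ext^1_A(M,N)$, let $E_\xi$ be its middle term and $F_\xi$ the
image of the connecting morphism $\Hom_A(-,M)\to\Ext^1_A(-,N)$. Up to
isomorphism the objects of~$\F$ are the functors~$F_\xi$, and
  \begin{equation}\label{eq:rho}
  \rho(F_\xi)=\rk{M}+\rk{N}-\rk{E_\xi}.
  \end{equation}
Condition~(b) of Theorem~\ref{thm:two} thus says that $\rho$ is
non-negative on~$\F$.

The next result is the argument of~\cite[\S2]{SA}, itself based
on~\cite{Riedtmann}, in a form that needs no ground field.

\begin{Proposition}\label{prop:ar}
If $A$ has finite representation type and the middle terms of its
almost split sequences have at most two direct factors, then $\rho$ is
non-negative on~$\F$.
\end{Proposition}

\begin{proof}
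As $A$ has finite type, every object of $\F$ has finite length. Its
composition factors are simple functors that vanish at~$A$, and these
are the functors $F_\xi$ with $\xi$ almost split. For them
\eqref{eq:rho} gives $\rho(F_\xi)=2-\rk{E_\xi}\geq0$.
\end{proof}

\section{Two direct factors and finite representation type}
\label{sect:finite}

In this section we assume, until we come to the proof of
Theorem~\ref{thm:two}, that $e(A)\leq2$. By
Proposition~\ref{prop:subadditive} the function $\rho$ is non-negative
on~$\F$, so the objects on which it vanishes form a Serre subcategory.
Let $\Q$ be the quotient of~$\F$ by it. This is an abelian category,
and $\rho$ induces an additive function on~$\Q$ which is positive on
non-zero objects. In particular, an object of~$\Q$ on which $\rho$
takes the value~$1$ is simple. This use of an additive function comes
from Crawley-Boevey's theory of characters~\cite{CB}. All images,
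kernels and subobjects of functors in this section are taken in~$\Q$.

Fix a simple module~$S$. For each module $X$ we put
  \[
  G=\Ext^1_A(-,S),
  \qquad
  H_X=\sHom_A(-,X),
  \]
where $\sHom$ denotes homomorphisms modulo those that factor through a
projective module. These are the functors $F_\xi$ attached to an
injective envelope $S\to I$ and to a projective cover $P\to X$, so they
are objects of~$\Q$. If $X$ is indecomposable and $\Omega X$ is the
kernel of $P\to X$, then \eqref{eq:rho} gives
  \begin{equation}\label{eq:bounds}
  \rho(G)=\rk{I/S}\leq\ell(A),
  \qquad
  \rho(H_X)\leq\rk{\Omega X}\leq\ell(A)\ell(X).
  \end{equation}

The connecting morphism of a class $\xi\in\Ext^1_A(Z,S^u)$ induces a
morphism $\hat\xi:H_Z\to G^u$ with image~$F_\xi$. It depends
additively on~$\xi$. Moreover, if $Z=\bigoplus_jX_j$ and $\xi$ has
components $\xi_{ij}\in\Ext^1_A(X_j,S)$, then $\hat\xi$ is the matrix
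with entries $\hat\xi_{ij}:H_{X_j}\to G$. If $Z\neq0$, then
$E_\xi\neq0$ and
  \begin{equation}\label{eq:rank}
  \rho(\im\hat\xi)=u+\rk{Z}-\rk{E_\xi}\leq u+\rk{Z}-1.
  \end{equation}
In particular, when $X$ is indecomposable and $\xi\in\Ext^1_A(X,S)$,
either $\hat\xi=0$ or the image of $\hat\xi$ is a simple object on
which $\rho$ takes the value~$1$.

Let us call an indecomposable module $X$ \newterm{thin} if all the
non-zero morphisms $\hat\xi$ with $\xi\in\Ext^1_A(X,S)$ have the same
kernel, and \newterm{thick} otherwise. Since the kernel of a morphism
into $G^u$ is the intersection of the kernels of its components,
  \begin{equation}\label{eq:thin}
  \text{$\rho(\im\hat\xi)\leq1$ if $X$ is thin and
  $\xi\in\Ext^1_A(X,S^u)$.}
  \end{equation}
The first half of the next proof is the usual argument showing that
the members of a linear space of matrices of rank at most one share
either their kernel or their image.

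\begin{Lemma}\label{lem:thick}
There is a subobject $T$ of $G$ with $\rho(T)\leq1$ which contains the
image of $\hat\xi$ for every thick module~$X$ and every
$\xi\in\Ext^1_A(X,S)$.
\end{Lemma}

\begin{proof}
Let $X$ be thick, and let $\xi_1$,~$\xi_2\in\Ext^1_A(X,S)$ be such
that $\hat\xi_1$ and $\hat\xi_2$ are non-zero and have different
kernels. These kernels are maximal subobjects of~$H_X$, so
  \begin{equation}\label{eq:epi}
  (\hat\xi_1,\hat\xi_2):H_X\to\im\hat\xi_1\oplus\im\hat\xi_2
  \end{equation}
is an epimorphism. The image of $\hat\xi_1+\hat\xi_2$ is therefore
$\im\hat\xi_1+\im\hat\xi_2$. By \eqref{eq:rank}, applied to
$\xi_1+\xi_2$, the value of $\rho$ on this object is at most~$1$, and
hence $\im\hat\xi_1=\im\hat\xi_2$. Call this simple subobject~$T_X$.
The kernel of any other non-zero $\hat\xi$ differs from that of
$\hat\xi_1$ or from that of~$\hat\xi_2$, so the same argument shows
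that $\im\hat\xi=T_X$.

In view of \eqref{eq:epi}, there is a class in $\Ext^1_A(X,S^2)$ whose
associated morphism has image $T_X^2\subseteq G^2$. If $X'$ is another
thick module, we can put the classes for $X$ and~$X'$ side by side and
obtain one in $\Ext^1_A(X\oplus X',S^2)$ whose associated morphism has
image $(T_X+T_{X'})^2$. Now \eqref{eq:rank} gives
$2\rho(T_X+T_{X'})\leq3$, so that $T_X=T_{X'}$. We let $T$ be this
common subobject, or $0$ if there are no thick modules.
\end{proof}

\begin{Proposition}\label{prop:step}
Let $M$ be an indecomposable module and $U$ a submodule of~$M$
isomorphic to $S^u$, with $u\geq1$. If $L\geq1$ is an upper bound for
the lengths of the indecomposable direct factors of $M/U$, then
$\ell(M)\leq\ell(A)^2L(L+1)$.
\end{Proposition}

\begin{proof}
If $M=U$, then $M$ is simple and the claim is clear. Otherwise write
$M/U=X_1\oplus\dots\oplus X_m$ with $m\geq1$ and each $X_j$
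indecomposable. Let $\xi\in\Ext^1_A(M/U,S^u)$ be the class of~$M$, and
let $\xi_j\in\Ext^1_A(X_j,S^u)$ be its components. As $\rk{M}=1$, we
have
  \[
  \rho\Bigl(\sum_{j=1}^m\im\hat\xi_j\Bigr)=\rho(\im\hat\xi)=u+m-1.
  \]
Suppose that exactly $t$ of the summands $X_j$ are thick. By
Lemma~\ref{lem:thick} the corresponding images $\im\hat\xi_j$ all lie
in~$T^u$, and by \eqref{eq:thin} each of the others contributes at
most~$1$. It follows that $u+m-1\leq u+(m-t)$, that is, that $t\leq1$.

We may thus assume that $X_2$, \dots, $X_m$ are thin. Then
$u+m-1\leq\rho(H_{X_1})+m-1$, and \eqref{eq:bounds} gives
$u\leq\ell(A)L$. On the other hand, $\im\hat\xi$ is a subobject
of~$G^u$, so $m\leq u+m-1\leq u\,\ell(A)$. We conclude that
  \[
  \ell(M)\leq u\,\ell(S)+mL\leq u\,\ell(A)(1+L)\leq\ell(A)^2L(L+1).
  \qedhere
  \]
\end{proof}

It remains to do an induction. Analysing a module through the action
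of a minimal ideal is an old idea in work on the Brauer--Thrall
conjectures; see~\cite{Ringel}.

\begin{Proposition}\label{prop:finite}
An Artin algebra $A$ with $e(A)\leq2$ has finite representation type.
\end{Proposition}

\begin{proof}
By the Roiter--Auslander theorem it suffices to bound the lengths of
the indecomposable modules. We use induction on $\ell(A)$, the case
$A=0$ being trivial. Let $J$ be a minimal non-zero two-sided ideal.
Since $e(A/J)\leq e(A)$, there is an upper bound $L\geq1$ for the
lengths of the indecomposable $A/J$-modules.

Nakayama's lemma and the minimality of $J$ imply that $J\rad A=0$, so
$J$ is semisimple as a right module. Its isotypic components are
two-sided ideals, and therefore $J$ is a direct sum of copies of a
single simple module~$S$. If $M$ is an indecomposable $A$-module, then
$MJ$ is a sum of homomorphic images of~$J$, so $MJ\cong S^u$ for some
$u\geq0$, and $M/MJ$ is an $A/J$-module. If $u=0$ we have
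$\ell(M)\leq L$, and if $u\geq1$ Proposition~\ref{prop:step} gives
$\ell(M)\leq\ell(A)^2L(L+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Proposition~\ref{prop:subadditive} shows that (a) implies~(b), and the
converse is obvious. Almost split sequences have indecomposable ends,
so (a) implies~(c) by Proposition~\ref{prop:finite}, and (c)
implies~(b) by Proposition~\ref{prop:ar}.

Suppose now that $A$ is finite dimensional over an algebraically
closed field. For algebras of finite type, \cite[Theorem~1]{SA} states
that (a) is equivalent to being a string algebra. Since (a) implies
finite type, (a) and~(d) are equivalent. That (d) implies~(e) is
\cite[Theorem~2]{SA}. Finally, (e) implies~(b), because the middle
term of a short exact sequence degenerates to the direct sum of its
ends \cite[Lemma~1.1]{Bo96}.
\end{proof}

\section{Algebras with infinite families of indecomposable modules}
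\label{sect:families}

For larger values of $e(A)$ the function $\rho$ takes negative values,
and we need a different method. It starts from the observation that
$e(A)$ controls the kernels of approximations.

Given a module~$X$, we say that a map $E\to Z$ is an
\newterm{$X$-approximation} of~$Z$ if $E\in\add X$ and every map
$X\to Z$ factors through it. Every module has a right minimal
$X$-approximation, and any other is isomorphic to the direct sum of
that one and a map of the form $E_0\to0$. Right minimal
$X$-approximations are compatible with finite direct sums. All this
follows from the properties of right minimal maps in
\cite[\S I.2]{ARS}.

\begin{Proposition}\label{prop:approx}
Suppose that $b=e(A)$ is finite, and let $X$ be a module whose
indecomposable direct factors have length at most~$L$. Every
indecomposable direct factor of the kernel of an $X$-approximation has
length at most~$bL$.
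\end{Proposition}

\begin{proof}
Let $\pi:E\to Z$ be an $X$-approximation, and write
$\ker\pi=N'\oplus N''$ with $N'$ indecomposable. Let $q:E\to E/N'$ be
the projection and $\pi':E/N'\to Z$ the map induced by~$\pi$. We claim
that $q$ is an $X$-approximation. Indeed, if $f:X\to E/N'$ is a map,
then $\pi'f=\pi g$ for some $g:X\to E$, and the image of $f-qg$ is
contained in $\ker\pi'$. As $q$ restricts to an isomorphism
$N''\to\ker\pi'$, the map $f-qg$ factors through~$q$, and hence so
does~$f$.

Write $E/N'=\bigoplus_sM_s$ with each $M_s$ indecomposable, and let
$\pi_s:E_s\to M_s$ be a right minimal $X$-approximation. Then $q$ is
isomorphic to the direct sum of the maps $\pi_s$ and a map $E_0\to0$
with $E_0\in\add X$. In particular each $\pi_s$ is surjective, and
$N'\cong E_0\oplus\bigoplus_s\ker\pi_s$. Since $N'$ is indecomposable,
either $N'\cong E_0$, in which case $\ell(N')\leq L$, or there is an
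exact sequence
  \[
  0\to N'\to E_s\to M_s\to0
  \]
for some~$s$. This sequence has indecomposable ends, so
$\rk{E_s}\leq b$ and $\ell(N')\leq\ell(E_s)\leq bL$.
\end{proof}

We will apply this to sums of members of an infinite family. Over a
finite field such families only appear after extending scalars, so we
allow for that from the start. Assume that $C$ is local, with maximal
ideal~$\mathfrak m$ and residue field~$k$, and let $\bar C$ be one of
the following two rings:
\begin{enumerate}[label=(\Roman*),nosep]
\item the ring $C$ itself;
\item if $k$ is perfect, the strict henselization of~$C$.
\end{enumerate}
When $C$ is a perfect field, the ring in~(II) is just its algebraic
closure. In general it is a local artinian flat $C$-algebra with
maximal ideal $\mathfrak m\bar C$, and its residue field is an
algebraic closure of~$k$. It is the directed union of local subrings
$C'$, one for each finite extension $k'$ of~$k$ in that closure. The
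ring $C'$ has residue field~$k'$ and is free over~$C$ of rank
$r=[k':k]$. There are $r$ maps of $C$-algebras $C'\to\bar C$, each of
which extends to an automorphism of~$\bar C$, and together they give an
isomorphism $C'\otimes_C\bar C\cong\bar C^r$. See
\cite[Chapter~I, \S4]{Milne} for these facts.

In both cases we write $\kappa$ for the residue field of~$\bar C$, and
put $\bar A=A\otimes_C\bar C$ and $\bar Y=Y\otimes_C\bar C$ for each
$A$-module~$Y$. Lengths of $\bar A$-modules are taken over~$\bar C$.
The functor $Y\mapsto\bar Y$ is exact, preserves lengths, and commutes
with $\Hom$ and $\Ext^1$. If $S_0$ is a simple $A$-module, then
$\bar S_0$ is semisimple, and every simple $\bar A$-module is a direct
factor of a module of this form.

The \newterm{conjugates} of an $\bar A$-module are its twists by the
$C$-algebra automorphisms of~$\bar C$. Twisting is a length-preserving
autoequivalence that fixes each module of the form $\bar Y$ up to
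isomorphism. Every $\bar A$-module $R$ is defined over some~$C'$, in
the sense that $R\cong R'\otimes_{C'}\bar C$ for an
$A\otimes_CC'$-module~$R'$. Let $X$ be $R'$ viewed as an $A$-module.
With $r=[k':k]$ as above,
  \begin{equation}\label{eq:restrict}
  \begin{gathered}
  \text{$\ell(X)=r\,\ell(R)$, and $\bar X$ is a direct sum of $r$
  conjugates of $R$,}\\
  \text{one of which is $R$ itself.}
  \end{gathered}
  \end{equation}
In case~(I) all of this holds trivially, with $r=1$.

\begin{Proposition}\label{prop:family}
If $\bar A$ has infinitely many non-isomorphic indecomposable modules
of the same length, then $e(A)=\infty$.
\end{Proposition}

The proof needs some notation and three lemmas. Let $d$ be the least
length in which $\bar A$ has infinitely many indecomposable modules.
There are then, up to isomorphism, finitely many $\bar A$-modules of
length less than~$d$, as well as finitely many simple ones. Choosing a
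maximal submodule in each indecomposable module of length~$d$, we find
a simple $\bar A$-module~$S$, an $\bar A$-module~$K$ and an infinite
subset $\Xi$ of $V=\Ext^1_{\bar A}(S,K)$ with the following property.
If
  \begin{equation}\label{eq:R}
  0\to K\to R_\xi\to S\to0
  \end{equation}
represents $\xi\in V$, then $\ell(R_\xi)=d$, and the modules $R_\xi$
with $\xi\in\Xi$ are indecomposable and pairwise non-isomorphic.

As $S$ is simple, $V$ is a finite dimensional vector space
over~$\kappa$. Choose a finite extension $k_0$ of~$k$ in~$\kappa$ such
that $S$, $K$ and a basis of~$V$ are defined over the corresponding
subring of~$\bar C$, and use that basis to identify $V$
with~$\kappa^n$. The \newterm{degree} of a point $\xi\in V$ is the
degree over~$k$ of the field generated by~$k_0$ and the coordinates
of~$\xi$. The module $R_\xi$ is defined over the subring of $\bar C$
corresponding to that field. In case~(I) all points have degree~$1$.

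Let $W$ be minimal among the Zariski closed subsets of $\kappa^n$ that
contain infinitely many points of~$\Xi$. Then $W$ is irreducible, and
each of its non-empty open subsets contains infinitely many points
of~$\Xi$.

\begin{Lemma}\label{lem:generic}
Let $Y$ be an $\bar A$-module.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item There is a polynomial $p_Y$ on~$V$, of degree at most
$d\,\ell(Y)$ and not identically zero on~$W$, such that the function
$\xi\mapsto[R_\xi,Y]$ is constant on $\{\xi\in W:p_Y(\xi)\neq0\}$.
\item If $Y$ is indecomposable, there is a non-empty open subset
of~$W$ at no point $\xi$ of which is $Y$ a direct factor of~$R_\xi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
From \eqref{eq:R} we get an exact sequence
  \[
  0\to\Hom(S,Y)\to\Hom(R_\xi,Y)\to\Hom(K,Y)\to\Ext^1(S,Y),
  \]
whose last map is $f\mapsto f_*\xi$. The target of that map is a
$\kappa$-vector space, so it induces a linear map
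$\Hom(K,Y)\otimes_{\bar C}\kappa\to\Ext^1(S,Y)$. The entries of the
matrix $\Phi(\xi)$ of the latter are linear forms in~$\xi$, and
  \[
  [R_\xi,Y]=[S,Y]+[K,Y]-\operatorname{rank}\Phi(\xi).
  \]
Let $p_Y$ be a minor of $\Phi$ of the largest size among those that do
not vanish identically on~$W$, the empty minor being~$1$. Its degree
is at most $[K,Y]\leq d\,\ell(Y)$, and this proves~(i).

For (ii), take an exact sequence $0\to Y''\to Y'\to Y$ whose last map
is right almost split. For any module~$R$, the number
$[R,Y]-[R,Y']+[R,Y'']$ is the length of the cokernel of
$\Hom(R,Y')\to\Hom(R,Y)$, so it is zero exactly when $Y$ is not a
direct factor of~$R$. By~(i), its value at $R=R_\xi$ is constant on a
non-empty open subset of~$W$. That subset contains a point $\xi$
of~$\Xi$ with $R_\xi\not\cong Y$, and so the constant is zero.
\end{proof}

The second lemma provides enough points of small degree.

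\begin{Lemma}\label{lem:points}
Let $U$ be a non-empty open subset of $W$ and let $c\geq1$. There are
an integer $r\geq1$ and a non-empty finite set $I\subseteq U$ of
points of degree at most~$r$ such that every polynomial of degree at
most $cr$ that vanishes on~$I$ vanishes on~$W$.
\end{Lemma}

\begin{proof}
The polynomials of degree at most $cr$ form a finite dimensional
space. It is therefore enough to find $r$ such that each of them that
does not vanish identically on~$W$ is non-zero at some point of~$U$ of
degree at most~$r$. In case~(I) we can take $r=1$, since $U$ is dense
in~$W$.

In case~(II) the field $\kappa$ is algebraically closed. Let
$B=\kappa[y_1,\dots,y_s]$ be a Noether normalization of the coordinate
ring $\kappa[W]$, so that $y=(y_1,\dots,y_s)$ is a surjection
$W\to\kappa^s$. Let $h$ be the degree and $\nu$ the norm of the
corresponding extension of fields of fractions. If $p\in\kappa[W]$ is
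non-zero, its characteristic polynomial has coefficients in~$B$,
because $B$ is integrally closed. Hence $\nu(p)$ is a non-zero element
of~$B$ and is a multiple of~$p$ in~$\kappa[W]$.

In a fixed basis of that extension, multiplication by the $i$th
coordinate function of~$V$ has a matrix of the form $\Theta_i/g$,
where $g$ and the entries of all the $\Theta_i$ are elements of~$B$,
say of degree at most~$a$. If $p$ is a polynomial on~$V$ of degree at
most~$D$, then $g^{hD}\nu(p)$ is the determinant of an $h\times h$
matrix whose entries have degree at most~$aD$. Thus
  \begin{equation}\label{eq:norm}
  \deg\nu(p)\leq ahD.
  \end{equation}
Next, each coordinate function satisfies a monic equation over~$B$,
and these $n$ equations involve only finitely many elements
of~$\kappa$. There is consequently an integer $c_1\geq1$ such that
$\xi\in W$ has degree at most $c_1t$ whenever the coordinates of
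$y(\xi)$ lie in an extension of~$k$ of degree at most~$t$.

Choose a polynomial $q$ that vanishes on $W\setminus U$ but not
on~$W$, and an integer $t\geq1$ such that $2^t>ah(cc_1t+\deg q)$. Put
$r=c_1t$. The field $k$ has an extension $k'$ in~$\kappa$ of degree at
most~$t$ with at least $2^t$ elements: we take $k$ itself if it is
infinite, and its extension of degree~$t$ otherwise. If $p$ has degree
at most $cr$ and does not vanish identically on~$W$, then by
\eqref{eq:norm} the non-zero polynomial $\nu(pq)$ has degree less
than~$2^t$, so it is non-zero at some point of $(k')^s$. Any
$\xi\in W$ lying over that point has degree at most~$r$ and satisfies
$p(\xi)q(\xi)\neq0$; in particular it belongs to~$U$.
\end{proof}

Fix a simple $A$-module $S_0$ such that $S$ is a direct factor
of~$\bar S_0$. Every module $R_\xi$ then has a non-zero map
to~$\bar S_0$. The third lemma is the one in which the finiteness
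of~$e(A)$ is used.

\begin{Lemma}\label{lem:factor}
Suppose that $b=e(A)$ is finite. For every non-empty open subset $U$
of~$W$ there are an $A$-module~$X$ and a non-empty open subset $U'$
of~$W$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\bar X$ is a direct sum of conjugates of modules $R_\xi$ with
$\xi\in U$, and it has a non-zero map to~$\bar S_0$;
\item if $\xi\in U'$, then every map $R_\xi\to\bar S_0$ factors
through a module in $\add\bar X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $r$ and $I$ be given by Lemma~\ref{lem:points} for the set $U$ and
the constant $c=2d(bd+\ell(S_0))$. For each $\xi\in I$ let $X_\xi$ be
the $A$-module attached to $R_\xi$ in~\eqref{eq:restrict}, which we
can take of length at most~$rd$, and put $X=\bigoplus_{\xi\in I}X_\xi$.
Each $R_\xi$ with $\xi\in I$ is a direct factor of~$\bar X$, and (i)
holds.

In particular $\Hom_A(X,S_0)\neq0$, so an $X$-approximation
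$\pi:E\to S_0$ is surjective. Write its kernel as $\bigoplus_jN_j$
with each $N_j$ indecomposable. Proposition~\ref{prop:approx} gives
$\ell(N_j)\leq brd$. Let
  \[
  \eta_j:\quad0\to N_j\to E_j\to S_0\to0
  \]
be the components of the class of $E$ in $\Ext^1_A(S_0,\ker\pi)$. A
map $f:R_\xi\to\bar S_0$ factors through $\bar\pi$ if and only if
$f^*\bar\eta_j=0$ for all~$j$. Moreover, $f^*\bar\eta_j=0$ for all
such~$f$ if and only if the number
  \[
  \phi_j(\xi)=[R_\xi,\bar N_j]-[R_\xi,\bar E_j]+[R_\xi,\bar S_0]
  \]
is zero. Since $\bar\pi$ is an $\bar X$-approximation, we have
$\phi_j(\xi)=0$ for all~$j$ and all $\xi\in I$.

Let $p_j$ be the product of the polynomials that
Lemma~\ref{lem:generic} attaches to $\bar N_j$, $\bar E_j$
and~$\bar S_0$. It does not vanish identically on the irreducible
set~$W$, the function $\phi_j$ is constant on
$U_j=\{\xi\in W:p_j(\xi)\neq0\}$, and
  \[
  \deg p_j\leq2d\bigl(\ell(N_j)+\ell(S_0)\bigr)\leq cr.
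  \]
By the choice of $I$, the set $U_j$ meets~$I$, and therefore $\phi_j$
is zero on the whole of~$U_j$. Condition~(ii) holds if we let $U'$ be
the intersection of $W$ and the finitely many sets~$U_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
Suppose that $e(A)$ is finite. We construct non-empty open subsets
$O_1$, $O_2$, \dots\ of~$W$ and $A$-modules $X_1$, $X_2$, \dots,
starting with $O_1=W$. Given $O_t$, let $X_t$ and $O_t'$ be provided
by Lemma~\ref{lem:factor}. Using part~(ii) of Lemma~\ref{lem:generic},
choose a non-empty open subset $O_{t+1}$ of~$O_t'$ such that $R_\xi$
and $\bar X_t$ have no indecomposable direct factor in common when
$\xi\in O_{t+1}$.

Up to isomorphism, $\bar X_t$ and $\bar S_0$ are invariant under
twisting. Hence, if $R$ is any conjugate of a module $R_\xi$ with
$\xi\in O_{t+1}$, then $R$ has no indecomposable direct factor in
common with~$\bar X_t$, and every map $R\to\bar S_0$ factors through a
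module in $\add\bar X_t$. The same two statements then hold for every
module in $\add\bar X_{t+1}$.

Put $m=2^d$. Factoring a non-zero map $\bar X_m\to\bar S_0$
repeatedly, we obtain maps
  \[
  \bar X_m=Y_m\to Y_{m-1}\to\dots\to Y_1\to\bar S_0
  \]
with $Y_t\in\add\bar X_t$ and non-zero composition. Decomposing
the~$Y_t$, we find $2^d-1$ composable maps between indecomposable
modules of length at most~$d$ whose composition is non-zero. None of
them is an isomorphism, since $Y_{t+1}$ and $Y_t$ have no
indecomposable direct factor in common. This contradicts the
Harada--Sai lemma.
\end{proof}

To deduce the two remaining theorems we need one more observation:
  \begin{equation}\label{eq:disjoint}
  \begin{gathered}
  \text{if $M$ and $M'$ are non-isomorphic indecomposable
  $A$-modules,}\\
  \text{then $\bar M$ and $\bar M'$ have no indecomposable direct
  factor in common.}
  \end{gathered}
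  \end{equation}
Indeed, all compositions $M\to M'\to M$ lie in $\rad\End_A(M)$, so all
compositions $\bar M\to\bar M'\to\bar M$ lie in the nilpotent ideal
$\rad\End_A(M)\otimes_C\bar C$, and none of them is a non-zero
idempotent.

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
If $A$ has finite type, then $e(A)$ is at most twice the largest
dimension of an indecomposable module. Suppose that $A$ has infinite
type. Let $C$ be the ground field and $\bar C$ its algebraic closure.
By \eqref{eq:disjoint} the algebra $\bar A$ has infinite type. The
theorem of Bautista and Bongartz \cite{Bautista,Bo85} asserts that a
finite dimensional algebra of infinite type over an algebraically
closed field has infinitely many non-isomorphic indecomposable modules
of some fixed dimension. Proposition~\ref{prop:family} therefore gives
$e(A)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
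We take $C$ to be the center of~$A$. Replacing $A$ by a block that
carries infinitely many of the given modules, we may assume that $C$
is local. The first statement is then case~(I) of
Proposition~\ref{prop:family}.

Suppose that $A$ is finite, so that $k$ is finite, and let $\bar C$ be
as in case~(II). Let $M$ be an indecomposable module of
endolength~$m$, and put $\Gamma=\End_A(M)$. The finite division ring
$k'=\Gamma/\rad\Gamma$ is a field, say of degree~$r$ over~$k$, and $M$
has a filtration by $\Gamma$-submodules with $m$ factors, each
isomorphic to~$k'$. The ring $\End_{\bar A}(\bar M)=\bar\Gamma$ has a
nilpotent ideal with quotient $k'\otimes_k\kappa\cong\kappa^r$. Lift a
primitive idempotent of $\kappa^r$ to an idempotent $\varepsilon$
of~$\bar\Gamma$. Then $\varepsilon\bar M$ is an indecomposable direct
factor of~$\bar M$. Its length is~$m$, because $\varepsilon$ has rank
one on each factor $k'\otimes_k\kappa$ of the induced filtration
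of~$\bar M$. By \eqref{eq:disjoint}, infinitely many non-isomorphic
indecomposable $A$-modules of endolength~$m$ give rise in this way to
infinitely many non-isomorphic indecomposable $\bar A$-modules of
length~$m$, and Proposition~\ref{prop:family} applies.
\end{proof}

\begin{Remark}\label{rem:unbounded}
Over an algebra of finite type the middle term of an almost split
sequence has at most four direct factors, by a theorem of Bautista and
Brenner~\cite{BB}. There is no such universal bound for~$e(A)$. Let
$n\geq2$ and let $A$ be the Brauer tree algebra of a line with $2n-1$
edges and no exceptional vertex. It is self-injective and of finite
type, and its quiver has vertices $1$, \dots, $2n-1$ and one arrow in
each direction between consecutive vertices. Let $M$ be the module
which is one-dimensional at each vertex, on which the arrows starting
at odd vertices act as the identity and the other arrows as zero. It
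is indecomposable and not projective, and its top has length~$n$.
Because $A$ is self-injective, the kernel of the projective cover
$P\to M$ is indecomposable, and so $e(A)\geq\rk{P}=n$.
\end{Remark}

\end{document}
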